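\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Critical exponents via the Appell transformation]
{Critical exponents for the fractional heat operator with Hardy-Leray potential: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Abdellaoui, Siclari and Primo on non-negative solutions of
\[
\begin{cases}
(\partial_t-\Delta)^s w=\frac{\la}{|x|^{2s}} w+w^p +f, &\text{in }\R^N\times (0,+\infty),\\
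w=0, &\text{in }\R^N\times (-\infty,0],
\end{cases}
\]
where $0<s<1$ and $\la>0$ is below the fractional Hardy constant. Two exponents $F(\la,s)<p_+(\la,s)$ govern the problem:
\begin{itemize}
\item If $p\ge p_+(\la,s)$, no non-trivial supersolution exists, even for a short time.
\item If $p<p_+(\la,s)$, local solutions exist. The non-trivial ones all blow up when $p\le F(\la,s)$, while small data give global solutions when $p>F(\la,s)$.
\end{itemize}
The proof rests on one identity: the Appell transformation intertwines $(\partial_t-\Delta)^{-s}$ with the Riesz and Bessel potentials of $\R^N$. Non-existence and blow-up are then two limits of the same estimate. The endpoint $p=p_+(\la,s)$, left open in the original work, needs no extra argument.
\end{abstract}

\maketitle

\section{Introduction}

This note is concerned with non-negative solutions of the problem
\begin{equation}\label{prob}
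\begin{cases}
H^s w=\dfrac{\la}{|x|^{2s}} w+w^p+f, &\text{in } \R^N \times (0,\infty),\\
w=0, &\text{in } \R^N \times (-\infty,0].
\end{cases}
\end{equation}
Throughout, $N\ge2$, $s\in(0,1)$, $p>1$, the datum $f$ is non-negative, and
\[
0<\la<\Lambda_{N,s}:=2^{2s}\frac{\Gamma^2(\frac{N+2s}{4})}{\Gamma^2(\frac{N-2s}{4})}.
\]
The operator $H^s=(\partial_t-\Delta)^s$ has symbol $(i\theta+|\xi|^2)^s$. We refer to \cite{NS,ST} for its extension problem, to \cite{T} for its inverse, and to \cite{FPS} for the linear equation with a Hardy potential.

We first recall where the critical exponents come from. Fujita \cite{F} found that all positive solutions of $u_t-\Delta u=u^p$ blow up if $1<p<1+\frac2N$, and that some are global if $p>1+\frac2N$. For $u_t+(-\Delta)^su=u^p$ the threshold is $1+\frac{2s}{N}$, see \cite{Su}. A Hardy potential forces a singularity $|x|^{-\mu(\la)}$ at the origin, with $\mu(\la)$ as in Subsection \ref{sub_potentials}. This moves the Fujita exponent, and it creates a second exponent above which even local solutions are lost. Both were found by Abdellaoui, Peral and Primo, in \cite{APP} for the heat operator and in \cite{APP2} for $\partial_t+(-\Delta)^s$.

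For $H^s$ without potential the Fujita exponent is $1+\frac{2s}{N+2-2s}$. This is due to Taliaferro for inequalities with zero past, and to Ferreira and de Pablo for the equation with memory data; see \cite{FdP} and its introduction. For \eqref{prob}, Abdellaoui, Siclari and Primo \cite{ASP} identified the two exponents as
\[
p_+(\la,s):=1+\frac{2s}{\mu(\la)} \qquad\text{and}\qquad F(\la,s):=1+\frac{2s}{N+2-2s-\mu(\la)}.
\]
We prove their results in the following form.
\begin{itemize}
\item The case $p\ge p_+(\la,s)$. A non-negative supersolution vanishes for as long as it is finite, and so does $f$ (Theorem \ref{th_non}). This contains \cite[Theorem 6.2]{ASP}, where $p>p_+(\la,s)$.
\item The case $p<p_+(\la,s)$. Local solutions exist (Theorem \ref{th_local}), and the behaviour for large times is as follows.
\begin{itemize}
\item If $p\le F(\la,s)$, every non-trivial supersolution is infinite after a finite time, and so is $\int_{\R^N}|x|^{-\mu(\la)}w^p\,dx$ (Theorem \ref{th_blow}). This contains \cite[Theorem 6.4]{ASP}.
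\item If $p>F(\la,s)$, there is a global very weak solution for small data (Theorem \ref{th_global}). The data include those of \cite[Theorem 6.7 and Corollary 6.8]{ASP}.
\end{itemize}
\end{itemize}

The proof in \cite{ASP}, the only earlier one known to us, has a separate argument for each range. Non-existence uses the extension problem, a weighted Harnack inequality and a Picone inequality. Blow-up uses a ground state representation, pointwise bounds for a singular integral and a Kato inequality. Global existence uses a supersolution of the extended problem and a comparison principle. None of these tools appears below. We work with the positive kernel of $(H^s)^{-1}$, and one change of variables (Proposition \ref{prop_appell}) supplies both the test functions and the global supersolution. Beyond basic real analysis, we quote only the formula for the Riesz potential of a power and the monotonicity of its constant, which are already needed to define $\mu(\la)$.

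Several ideas are borrowed. The transformation is Appell's \cite{A}, and heat kernel computations of a related kind give the intertwining formulas of \cite{GT}. Testing against a subsolution of the adjoint problem and applying H\"older's inequality is the method of \cite{BP,MP}, also used for blow-up in \cite{ASP}. Allowing the value $+\infty$ comes from the theory of complete blow-up \cite{BC}. Lemma \ref{lem_sub} combines the classical comparison of Riesz and Bessel potentials \cite[Chapter V, \S3.2]{St} with a truncation of Phragm\'en-Lindel\"of type. The Gaussian shape of the global supersolution follows \cite{ASP,FdP}.

Section \ref{sec_prel} fixes the notion of solution. In Section \ref{sec_appell} we prove the intertwining identity and construct the test functions, and in Section \ref{sec_estimate} we derive the basic estimate. The theorems are proved in Section \ref{sec_main}. Section \ref{sec_open} lists the questions that we leave aside.

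\section{Preliminaries}\label{sec_prel}

\subsection{Functional setting}
We write $Q_T:=\R^N\times(0,T)$ and
\[
V(x):=\frac{\la}{|x|^{2s}},\qquad D:=N+2-2s,\qquad m:=\frac{2s}{p-1},\qquad p':=\frac{p}{p-1}.
\]
All functions are measurable, and functions on $Q_\infty$ are extended by zero to $t\le0$. Pointwise statements refer to $x\ne0$. The letters $c$ and $C$ denote positive constants.

Let $G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$, and let $P_tg:=G_t*g$ be the heat semigroup. The inverse of $H^s$ is the space-time convolution
\[
J_sg:=K*g,\qquad K(x,t):=\frac{t^{s-1}}{\Gamma(s)}\,G_t(x)\ \text{ for }t>0,\qquad K(x,t):=0\ \text{ for }t\le 0.
\]
It is defined for every $g\ge0$, with values in $[0,\infty]$.

\begin{definition}
A function $w:Q_\infty\to[0,\infty]$ is a \emph{supersolution} of \eqref{prob} if
\begin{equation}\label{super}
w\ge J_s(Vw+w^p+f)\quad\text{a.e. in }Q_\infty,
\end{equation}
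and a \emph{solution} if equality holds. Its \emph{life span} is
\[
T^*(w):=\inf\{T\ge0:\ w=+\infty\text{ a.e. in }\R^N\times(T,\infty)\},\qquad \inf\emptyset:=\infty.
\]
\end{definition}

A local supersolution, given and a.e. finite on $Q_T$, is included by setting $w=+\infty$ for $t\ge T$.

Two notions are used in \cite{ASP}. A \emph{very weak} supersolution satisfies \eqref{super} and, for some $q\in[1,2]$, has $w\in L^q_{loc}(\R^{N+1})$ and $g:=Vw+w^p+f\in L^q(Q_T)$ for all $T<\infty$. A \emph{weak} supersolution belongs to an energy space contained in $L^2(\R^{N+1})$, vanishes for $t\le0$, and satisfies
\begin{equation}\label{weak}
\frac1{(2\pi)^{N+1}}\int_{\R^{N+1}}\zeta^s\,\widehat w\,\overline{\widehat\phi}\,d\xi\,d\theta\ge\int_{Q_\infty}g\phi\,dx\,dt,\qquad \zeta:=i\theta+|\xi|^2,
\end{equation}
for all non-negative $\phi\in\mathcal S(\R^{N+1})$.

\begin{lemma}\label{lem_weak}
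A non-negative weak or very weak supersolution $w$ is a supersolution with $T^*(w)=\infty$.
\end{lemma}

\begin{proof}
In both cases $w$ is finite a.e., so we only need to deduce \eqref{super} from \eqref{weak}. For $\delta>0$ the kernel $K_\delta:=e^{-\delta t}K$ has Fourier transform $\frac1{\Gamma(s)}\int_0^\infty t^{s-1}e^{-(\delta+\zeta)t}dt=(\delta+\zeta)^{-s}$, which is smooth with bounded derivatives. Hence, if $0\le\psi\in C_c^\infty(\R^{N+1})$, the function $\phi:=K_\delta(-\,\cdot)*\psi$ is admissible in \eqref{weak}, and
\[
\frac1{(2\pi)^{N+1}}\int_{\R^{N+1}}\frac{\zeta^s}{(\delta+\zeta)^s}\,\widehat w\,\overline{\widehat\psi}\ \ge\ \int_{\R^{N+1}}(K_\delta*g)\,\psi .
\]
Let $\delta\to0$. Since $|\zeta|\le|\delta+\zeta|$, dominated convergence on the left and monotone convergence on the right give $\int w\psi\ge\int (J_sg)\psi$.
\end{proof}

\begin{lemma}\label{lem_min}
Problem \eqref{prob} has a minimal solution, which lies a.e. below every supersolution.
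\end{lemma}

\begin{proof}
Let $w_0:=0$ and $w_{n+1}:=J_s(Vw_n+w_n^p+f)$. By induction the sequence is non-decreasing and lies a.e. below every supersolution. By monotone convergence its limit satisfies the equation at every point.
\end{proof}

\subsection{Riesz and Bessel potentials}\label{sub_potentials}
For $a\ge0$ and $g\ge0$ on $\R^N$, let
\[
B_ag:=(a-\Delta)^{-s}g=\frac1{\Gamma(s)}\int_0^\infty r^{s-1}e^{-ar}P_rg\,dr .
\]
Thus $B_0$ is the Riesz potential of order $2s$, and $B_ag\le B_0g$. Put $\kappa:=\frac{N-2s}2$.

\begin{proposition}[{\cite[Chapter V, \S1]{St}, \cite[Lemma 3.2]{FLS}}]
For $0<\gamma<N-2s$,
\begin{equation}\label{riesz}
B_0\big(\ell(\gamma)|x|^{-\gamma-2s}\big)=|x|^{-\gamma},\qquad\text{where}\quad
\ell(\gamma):=2^{2s}\frac{\Gamma(\frac{\gamma+2s}2)\Gamma(\frac{N-\gamma}2)}{\Gamma(\frac\gamma2)\Gamma(\frac{N-\gamma-2s}2)} .
\end{equation}
The function $\ell$ is an increasing bijection from $(0,\kappa]$ onto $(0,\Lambda_{N,s}]$.
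\end{proposition}

The exponent $\mu=\mu(\la)\in(0,\kappa)$ is defined by $\ell(\mu)=\la$. In terms of $m$,
\begin{equation}\label{ranges}
p\ge p_+(\la,s)\iff m\le\mu,\qquad\qquad p\le F(\la,s)\iff m\ge D-\mu .
\end{equation}

\section{Appell transformation for the operator $H^s-\frac{\la}{|x|^{2s}}$}\label{sec_appell}

For $a\ge0$ and $g\ge0$ on $\R^N$, define on $Q_\infty$
\[
A_ag(x,t):=t^{-\frac D2}e^{-\frac{|x|^2+4a}{4t}}\,g\Big(\frac xt\Big)=(4\pi)^{\frac N2}\,t^{s-1}e^{-\frac at}\,G_t(x)\,g\Big(\frac xt\Big).
\]

\begin{proposition}\label{prop_appell}
For all $a\ge0$ and $g\ge0$,
\begin{equation}\label{appell}
J_s\big(t^{-2s}A_ag\big)=A_a(B_ag).
\end{equation}
\end{proposition}

\begin{proof}
For $0<\tau<t$ put $r:=\frac1\tau-\frac1t$, so that $t-\tau=rt\tau$. Completing the square gives
\[
\frac{|x-y|^2}{t-\tau}+\frac{|y|^2}{\tau}=\frac{|x|^2}{t}+\frac1r\Big|\frac xt-\frac y\tau\Big|^2 .
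\]
Hence $G_{t-\tau}(x-y)G_\tau(y)=\tau^{-N}G_t(x)\,G_r(\frac xt-\frac y\tau)$. Multiplying by $g(y/\tau)$ and integrating in $y$ yields $G_t(x)\,(P_rg)(x/t)$. Therefore
\[
J_s\big(t^{-2s}A_ag\big)(x,t)=\frac{(4\pi)^{\frac N2}G_t(x)}{\Gamma(s)}\int_0^t(t-\tau)^{s-1}\tau^{-s-1}e^{-\frac a\tau}\,(P_rg)\Big(\frac xt\Big)\,d\tau .
\]
Take $r\in(0,\infty)$ as the variable of integration. Since $(t-\tau)^{s-1}\tau^{-s-1}|d\tau|=t^{s-1}r^{s-1}|dr|$ and $e^{-a/\tau}=e^{-a/t}e^{-ar}$, we obtain \eqref{appell}.
\end{proof}

The factor $t^{-2s}$ matches the homogeneity of the Hardy potential:
\begin{equation}\label{hom}
t^{-2s}A_a\big(|x|^{-2s}g\big)=|x|^{-2s}A_ag .
\end{equation}
In particular, \eqref{riesz} and \eqref{appell} show that, for $0<\gamma<N-2s$,
\begin{equation}\label{psi}
\Psi_\gamma:=A_0\big(|x|^{-\gamma}\big)=t^{\gamma-\frac D2}|x|^{-\gamma}e^{-\frac{|x|^2}{4t}}
\qquad\text{satisfies}\qquad
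J_s\big(\ell(\gamma)|x|^{-2s}\Psi_\gamma\big)=\Psi_\gamma .
\end{equation}
For $s=1$ this self-similar solution is well known, see for instance \cite[Example 2.8]{JS}.

Our test functions will be the transforms, with $a>0$, of
\[
g_\e:=\big(|x|^{-\mu}-\e|x|^{-\kappa}\big)_+ .
\]
Since $\mu<\kappa$, each $g_\e$ is bounded and vanishes near the origin. Moreover $g_\e\uparrow|x|^{-\mu}$ as $\e\downarrow0$.

\begin{lemma}\label{lem_sub}
There is $C_0=C_0(N,s,\la)$ such that, for each $a>0$ and all sufficiently small $\e>0$,
\[
g_\e\le B_a\big((V+C_0a^s)g_\e\big).
\]
\end{lemma}

\begin{proof}
We first treat the function $|x|^{-\mu}$. If $|y|<|x|/2$, then $G_r(x-y)\le C|x|^{-N}$ for all $r>0$. Splitting the convolution at $|y|=|x|/2$, we get
\begin{equation}\label{heatpower}
P_r\big(|x|^{-\mu}\big)\le c_0|x|^{-\mu}\qquad\text{for all }r>0,
\end{equation}
with $c_0=c_0(N,\mu)$. The positive measure $\omega(dr):=\frac{s}{\Gamma(1-s)}(1-e^{-ar})r^{-1-s}dr$ on $(0,\infty)$ has Laplace transform $(a+z)^s-z^s$, and so has mass $a^s$. Let $S:=\int_0^\infty P_r\,\omega(dr)$. Composing integrals of the semigroup amounts to convolving their measures, and a measure is determined by its Laplace transform. Hence the identity
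\[
z^{-s}=(a+z)^{-s}+(a+z)^{-s}\big((a+z)^s-z^s\big)z^{-s},\qquad z>0,
\]
gives $B_0=B_a+B_aSB_0$ on non-negative functions. Apply this to $V|x|^{-\mu}$. By \eqref{riesz} and \eqref{heatpower}, with $b:=c_0a^s$,
\[
|x|^{-\mu}=B_a\big(V|x|^{-\mu}+S|x|^{-\mu}\big)\le B_a\big((V+b)|x|^{-\mu}\big)<\infty .
\]

Next, \eqref{riesz} also gives $|x|^{-\kappa}\ge B_a(\Lambda_{N,s}|x|^{-\kappa-2s})$. Subtracting, we find that $u:=|x|^{-\mu}-\e|x|^{-\kappa}$ satisfies
\[
u\le B_a\big((V+2b)u-R\big),\qquad R:=b|x|^{-\mu}+\e|x|^{-\kappa}\big[(\Lambda_{N,s}-\la)|x|^{-2s}-2b\big].
\]
The square bracket is non-negative in a ball around the origin which does not depend on $\e$. Outside this ball, $2\e|x|^{-\kappa}\le|x|^{-\mu}$ when $\e$ is small. So $R\ge0$, and $u\le B_a((V+2b)g_\e)$. The right-hand side is non-negative, hence it also bounds $u_+=g_\e$. Take $C_0:=2c_0$.
\end{proof}

\section{An a priori estimate}\label{sec_estimate}

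For $a\ge0$, $T>0$ and $(x,t)\in Q_T$, write $\sigma:=T-t$ and
\[
\Phi_{a,T}(x,t):=A_a\big(|x|^{-\mu}\big)(x,\sigma)=|x|^{-\mu}\sigma^{\mu-\frac D2}e^{-\frac{|x|^2+4a}{4\sigma}},\qquad W_{a,T}(t):=C_0\,a^s\sigma^{-2s}.
\]
Both functions are taken to be zero for $t\ge T$. We have $\int_{\R^N}\Phi_{a,T}\,dx=C\sigma^{\frac\mu2+s-1}e^{-a/\sigma}$ and $sp'=s+\frac m2$. Hence, for $a>0$,
\begin{equation}\label{E}
E(a,T):=\int_{Q_T}W_{a,T}^{p'}\,\Phi_{a,T}=C\int_0^T\sigma^{\frac{\mu-m}2}\Big(\frac a\sigma\Big)^{sp'}e^{-\frac a\sigma}\,\frac{d\sigma}\sigma<\infty,
\end{equation}
with $C$ independent of $a$ and $T$.

\begin{proposition}\label{prop_est}
Let $w$ be a supersolution, $0<T<T^*(w)$ and $a>0$. Then
\begin{equation}\label{est}
\int_{Q_T}(w^p+f)\,\Phi_{a,T}\le\int_{Q_T}W_{a,T}\,w\,\Phi_{a,T}\le E(a,T).
\end{equation}
\end{proposition}

\begin{proof}
Let $\e$ be small, $W:=W_{a,T}$ and $\phi_\e(x,t):=A_ag_\e(x,T-t)$. Apply $A_a$ to the inequality of Lemma \ref{lem_sub}. By \eqref{appell} and \eqref{hom},
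\[
A_ag_\e\le J_sh,\qquad h:=\big(V+C_0a^st^{-2s}\big)A_ag_\e .
\]
Put $g:=Vw+w^p+f$. Since $K$ is even in $x$, Tonelli's theorem and \eqref{super} give
\begin{equation}\label{dual}
\int_{Q_T}g\,\phi_\e\le\int_{Q_T}g(x,t)\,J_sh(x,T-t)=\int_{Q_T}J_sg(x,t)\,h(x,T-t)\le\int_{Q_T}(V+W)\,w\,\phi_\e .
\end{equation}

Let us check that the last integral is finite. As $T<T^*(w)$, there is a point $(x_0,t_0)$ with $t_0>T$ at which $J_s(w^p)\le w<\infty$. The function $g_\e$ is bounded, and $|x|\ge c\sigma$ wherever $\phi_\e\ne0$. Also $\frac{|x-x_0|^2}{t_0-t}\le\frac{|x|^2}{\sigma}+\frac{|x_0|^2}{t_0-T}$, by the Cauchy-Schwarz inequality. Thus in $Q_T$, with constants independent of $(x,t)$,
\[
(V+W)\phi_\e\le C\sigma^{-2s-\frac D2}e^{-\frac a\sigma}e^{-\frac{|x|^2}{4\sigma}}\le Ce^{-\frac{|x|^2}{4\sigma}}\le CK(x_0-x,t_0-t).
\]
Finiteness now follows from $w\le1+w^p$.

We may therefore cancel $\int_{Q_T} Vw\phi_\e$ in \eqref{dual}, which leaves
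\[
\int_{Q_T}(w^p+f)\phi_\e\le X:=\int_{Q_T}Ww\,\phi_\e<\infty .
\]
H\"older's inequality and $\phi_\e\le\Phi_{a,T}$ then give $X\le X^{1/p}E(a,T)^{1/p'}$, that is, $X\le E(a,T)$. Letting $\e\downarrow0$, we obtain \eqref{est} by monotone convergence.
\end{proof}

The following elementary lemma lets us treat the critical exponents together with the other ones.

\begin{lemma}\label{lem_zero}
Let $w$, $W_n$, $\Phi_n$ be non-negative functions on a measurable set $Q\subset\R^{N+1}$, and let $0<\rho<\infty$ a.e. Suppose that $\Phi_n\le C\rho$, $\Phi_n\to\rho$ and $W_n\to0$ a.e., and that, for some $M<\infty$ and all $n$,
\[
\int_Qw^p\Phi_n\le\int_QW_nw\,\Phi_n\le\int_QW_n^{p'}\Phi_n\le M .
\]
Then $w=0$ a.e. in $Q$.
\end{lemma}

\begin{proof}
By Fatou's lemma, $w^p\rho\in L^1(Q)$. Let $\delta>0$. According to whether or not $w\le\delta W_n^{p'-1}$, we have $W_nw\le\delta W_n^{p'}$ or $W_nw\le\delta^{1-p}w^p$. Hence
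\[
\int_Qw^p\Phi_n\le\delta M+C\int_Q\min\{W_nw,\ \delta^{1-p}w^p\}\,\rho .
\]
The last integral tends to zero by dominated convergence. So $\int_Qw^p\rho\le\delta M$ for every $\delta>0$.
\end{proof}

\section{Non-existence and Fujita-type behaviour}\label{sec_main}

\subsection{A non-existence result}
We first fix $T$ in \eqref{est} and let $a\to0$.

\begin{theorem}\label{th_non}
Let $p\ge p_+(\la,s)$ and let $w$ be a supersolution of \eqref{prob}. Then $w=0$ and $f=0$ a.e. in $Q_{T^*(w)}$. In particular, every non-negative weak or very weak supersolution is trivial, and none exists if $f\not\equiv0$.
\end{theorem}

\begin{proof}
Fix $0<T<T^*(w)$. By \eqref{ranges} we have $m\le\mu$, so \eqref{E} gives
\[
E(a,T)\le CT^{\frac{\mu-m}2}\int_0^\infty\Big(\frac a\sigma\Big)^{sp'}e^{-\frac a\sigma}\frac{d\sigma}\sigma=C\,\Gamma(sp')\,T^{\frac{\mu-m}2}\qquad\text{for all }a>0 .
\]
As $a\downarrow0$, we have $\Phi_{a,T}\uparrow\Phi_{0,T}>0$ and $W_{a,T}\to0$ in $Q_T$. By Proposition \ref{prop_est} and Lemma \ref{lem_zero}, $w=0$ a.e. in $Q_T$. Then $f=0$ a.e. in $Q_T$ by \eqref{est}. The last assertion follows from Lemma \ref{lem_weak}.
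\end{proof}

\subsection{A blow-up result}
We now take $a=T\to\infty$ in \eqref{est}.

\begin{theorem}\label{th_blow}
Let $1<p\le F(\la,s)$ and let $w$ be a supersolution of \eqref{prob} which is not a.e. zero. Then $T^*(w)<\infty$. In particular,
\begin{equation}\label{norm}
\int_{\R^N}|x|^{-\mu(\la)}w^p(x,t)\,dx=+\infty\qquad\text{for a.e. }t>T^*(w).
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $T^*(w)=\infty$, so that \eqref{est} holds with $a=T$ for every $T>0$. Multiply it by $T^{\frac D2-\mu}$. In $Q_T$ the weight becomes
\[
T^{\frac D2-\mu}\,\Phi_{T,T}=|x|^{-\mu}\Big(\frac T\sigma\Big)^{\frac D2-\mu}e^{-\frac T\sigma}e^{-\frac{|x|^2}{4\sigma}}\le C|x|^{-\mu}.
\]
As $T\to\infty$, this weight tends to $e^{-1}|x|^{-\mu}$ and $W_{T,T}\to0$, pointwise in $Q_\infty$. Rescaling $\sigma$ in \eqref{E} gives
\[
T^{\frac D2-\mu}E(T,T)=C\,T^{\frac{D-\mu-m}2},
\]
which is bounded for $T\ge1$ by \eqref{ranges}. Lemma \ref{lem_zero} yields $w=0$ a.e. in $Q_\infty$, a contradiction.
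\end{proof}

\begin{remark}
If $w$ satisfies \eqref{super} at every point, as any solution does after a change on a null set, then \eqref{norm} holds for every $t>T^*(w)$, because $K>0$ in $Q_\infty$. The weighted norm thus has limit $+\infty$ at a finite time, which is how \cite[Theorem 6.4]{ASP} is phrased. That theorem concerns weak and very weak solutions, which are defined for all $t>0$. By Lemma \ref{lem_weak}, Theorem \ref{th_blow} says more about them: for $p\le F(\la,s)$ the only non-negative one is zero, and no assumption on the weighted norm is needed.
\end{remark}

\subsection{Existence of solutions}
By Lemma \ref{lem_min} it suffices to exhibit supersolutions. In both theorems below, the interval for $\gamma$ is non-empty by \eqref{ranges}, and $\ell(\gamma)>\la$.

\begin{theorem}\label{th_local}
Let $1<p<p_+(\la,s)$ and $\mu<\gamma<\min\{\kappa,m\}$. If $f\le L(1+|x|^{-\gamma-2s})$ for some $L>0$, then there are $M,T>0$ such that the minimal solution satisfies $w\le M|x|^{-\gamma}+1$ a.e. in $Q_T$.
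\end{theorem}

\begin{proof}
Choose $M$ with $M\la+L<M\ell(\gamma)$, and let $u:=M|x|^{-\gamma}+1$ in $Q_\infty$. Since $\gamma p<\gamma+2s$,
\[
Vu+u^p+f\le M\ell(\gamma)|x|^{-\gamma-2s}+C .
\]
By \eqref{riesz}, $J_s(Vu+u^p+f)\le M|x|^{-\gamma}+Ct^s\le u$ in $Q_T$ if $T$ is small. So $u$ is a local supersolution.
\end{proof}

\begin{theorem}\label{th_global}
Let $F(\la,s)<p<p_+(\la,s)$ and $\mu<\gamma<\min\{\kappa,m,D-m\}$. There is $\delta=\delta(N,s,\la,p,\gamma)>0$ with the following property. If, for some $\nu\in[0,\gamma]$,
\begin{equation}\label{data}
f(x,t)\le\delta\,(1+t)^{\frac\nu2-\frac s{p-1}}\,|x|^{-\nu-2s}\,e^{-\frac{|x|^2}{4(1+t)}}\qquad\text{in }Q_\infty,
\end{equation}
then \eqref{prob} has a global non-negative very weak solution, which is non-trivial if $f\not\equiv0$.
\end{theorem}

The hypothesis of \cite[Theorem 6.7]{ASP} is \eqref{data} with $\nu=\mu(\la_1)$ and $\la_1>\la$ close to $\la$. Here every $\la_1\le\ell(\gamma)$ is allowed, with the same $\delta$.

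\begin{proof}
By \eqref{psi}, the function $U=\Psi_\gamma$ satisfies
\begin{equation}\label{cone}
J_s\big(\ell(\gamma)|x|^{-2s}U\big)\le U\qquad\text{in }\R^{N+1}.
\end{equation}
This inequality is preserved by translations in time and by superposition with positive weights. It is also preserved by multiplication by $\chi_{\{t>t_0\}}$, because $K$ vanishes for negative times. Hence, with $\beta:=\frac{D-m-\gamma}2>0$, it holds for
\[
U(x,t):=\int_0^\infty\Psi_\gamma(x,1+t+b)\,\chi_{\{t>\max(0,\,b-1)\}}\,b^{\beta-1}\,db .
\]
For $t>0$ put $\eta:=|x|/\sqrt{1+t}$. The substitution $b=(1+t)r$ gives
\[
U=|x|^{-m}\eta^{m-\gamma}\int_0^1(1+r)^{\gamma-\frac D2}\,r^{\beta-1}e^{-\frac{\eta^2}{4(1+r)}}\,dr .
\]
Keeping only $r\ge\frac12$ for the lower bound, we get
\[
c\,\eta^{m-\gamma}e^{-\eta^2/6}\le|x|^mU\le C\,\eta^{m-\gamma}e^{-\eta^2/8}.
\]
Since $\gamma<m$, the upper bound gives $U\le C|x|^{-m}$, hence $U^p\le C_1|x|^{-2s}U$. The right-hand side of \eqref{data} equals $\delta|x|^{-m-2s}\eta^{m-\nu}e^{-\eta^2/4}$, and $\eta^{\gamma-\nu}\le1+\eta^\gamma\le Ce^{\eta^2/12}$. So the lower bound gives $f\le C_2\delta|x|^{-2s}U$, with $C_2$ independent of $\nu$.

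Define $\e>0$ by $(C_1+C_2)\e^{p-1}=\ell(\gamma)-\la$, and let $\delta:=\e^p$. Then
\[
V\e U+(\e U)^p+f\le\ell(\gamma)|x|^{-2s}\,\e U,
\]
so $\e U$ is a supersolution by \eqref{cone}. The minimal solution therefore satisfies $J_sf\le w\le\e U$. Since $\gamma+2s<N$, both $U$ and $|x|^{-2s}U$ belong to $L^1(Q_T)$ for all $T<\infty$. The same follows for $w$ and $Vw+w^p+f$, so $w$ is a very weak solution with $q=1$.
\end{proof}

\section{Open problems}\label{sec_open}

Theorem \ref{th_non} answers the question on $p=p_+(\la,s)$ raised in \cite[Section 7]{ASP}. We have not addressed the other questions listed there, among them an inversion formula for $H^s-\la|x|^{-2s}$, gradient non-linearities, and the case $\la=\Lambda_{N,s}$. The strict inequality $\la<\Lambda_{N,s}$ enters our proof in the truncation of Lemma \ref{lem_sub} and in the choice of $\gamma$. Finally, Theorem \ref{th_blow} shows that the life span is finite, but it does not describe the minimal solution as $t$ increases to $T^*(w)$. For $\la=0$, blow-up rates of bounded solutions are obtained in \cite{FdP}.

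\end{document}
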